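# Star-triangle relations and quad equations: the full correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kels showed that each H-type equation of the Adler–Bobenko–Suris list is the saddle-point equation of a star-triangle relation. We determine all equations that arise from star-triangle relations with one continuous spin per site and a non-degenerate quasi-classical limit, with no ansatz for the weights. Up to changes of the spins, they are exactly the irreducible multi-affine equations and the equations $x_0+x_1=\Phi(x_2+x_3)$. One formula quantises every multi-affine equation to all orders in $\hbar$, and outside the second family it gives all quantisations. We also give convergent star-triangle integrals for every quad equation outside the ABS list, at every vertex.

## 1. Introduction

### 1.1 Known results

A star-triangle relation is an identity
$$\int W_{01}W_{02}W_{03}\,dx_0=W_{12}W_{13}W_{23},\qquad W_{ij}=W_{ij}(x_i,x_j;\hbar).\tag{1}$$
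One-spin factors and spectral parameters are absorbed into the weights. If $\hbar\log W_{0j}\to L_j$, the saddle point satisfies $\partial_0(L_1+L_2+L_3)=0$, where $\partial_i=\partial/\partial x_i$.

A quad equation is $Q=0$, with $Q$ an irreducible polynomial of degree one in each of four variables. Adler, Bobenko and Suris [1] and Boll [2] classified these, up to Möbius maps and permutations, into types Q, H⁴ and H⁶. Each is a face of a 3D-consistent system, whose six faces may carry different equations. Types Q and H⁴ form the ABS list.

The type Q equations were obtained as saddle-point equations of (1) in [3, 4, 5]. Kels's main theorem [6] does the same for type H⁴. Later work gives further solutions, limits and applications, for example [7, 8, 9]. These results start from particular weights, and the multi-affine form of the saddle-point equation is found case by case (see [8, §2.1]). The paper [5] observes that all *known* solutions lead to the ABS list, and [6] notes that the multi-affine form "is not obvious".

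On the classical side, every multi-affine equation has three-leg forms [10, Exercise 6.16]. Classical star-triangle relations for quad equations were derived in [11]. To my knowledge, no converse has been proved.

### 1.2 Definitions

All functions are holomorphic germs at a point $P\in\mathbb C^4$. An **equation** is a smooth hypersurface germ $\Sigma$ on which any three of the $x_i$ are coordinates. A **point transformation** is a change $x_i\mapsto\xi_i(x_i)$ of each variable separately. Allowing point transformations and renumbering, we call $\Sigma$:

- **multi-affine** if it is $Q=0$, with $Q$ of degree one in each variable and all $Q_i=\partial_iQ$ nonzero at $P$;
- **Legendre** if it is $x_0+x_1=\Phi(x_2+x_3)$;
- **linear** if it is $x_0+x_1+x_2+x_3=0$.

The multi-affine germs are exactly the germs of quad equations at points where all $Q_i\neq0$. A **three-leg form** at $x_0$ is a defining equation $\sum_{j=1}^3\varphi_j(x_0,x_j)=0$ with nonzero differential.

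A **star action** is a function $S=\sum_{j=1}^3L_j(x_0,x_j)$ with $\partial_0S(P)=0$ and $\partial_0\partial_iS(P)\ne0$ for $i=0,1,2,3$. Its saddle-point equation is $\Sigma=\{\partial_0S=0\}$, and its critical value is $F(x_1,x_2,x_3)=S|_\Sigma$. We call $S$ a **classical star-triangle relation** if $F$ is a sum of two-spin functions, that is, if $\partial_1\partial_2\partial_3F=0$.

Now let $\mathbf S=S+\hbar S^{(1)}+\cdots$ be a formal series, each term a sum of functions of the pairs $(x_0,x_j)$. The saddle-point method gives a formal expansion
$$\int e^{\mathbf S/\hbar}dx_0\sim\sqrt{2\pi\hbar}\;e^{\mathbf F/\hbar},\qquad \mathbf F=F+O(\hbar).$$
We call $\mathbf S$ a **formal star-triangle relation** if $\partial_1\partial_2\partial_3\mathbf F=0$. This is (1) to all orders in $\hbar$.

Two formal relations are **equivalent** if they differ by $\hbar$-dependent point transformations (including the Jacobian of $x_0$) and by adding functions of $\hbar$ and one outer spin $x_j$, $j\ge1$.

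### 1.3 Results

**Theorem A.** For an equation $\Sigma$, the following are equivalent.

- (a) $\Sigma$ is the saddle-point equation of a formal star-triangle relation.
- (b) $\Sigma$ is the saddle-point equation of a classical star-triangle relation.
- (c) $\Sigma$ has three-leg forms at three of its four vertices.
- (d) $\Sigma$ is multi-affine or Legendre.

Unless $\Sigma$ is linear, multi-affine coordinates, when they exist, are unique up to Möbius maps.

For multi-affine $Q$ and $\{i,j,k,l\}=\{0,1,2,3\}$, put $h_{ij}=Q_kQ_l-QQ_{kl}$. This is a biquadratic polynomial in $x_i,x_j$ alone. Section 2 constructs a star action $S_Q$ with saddle-point equation $Q=0$ and $\partial_0\partial_jS_Q=1/h_{0j}$.

Write $h=h_{01}$ and define
$$r_0(x_0)=(\partial_1h)^2-2h\,\partial_1^2h,\qquad r_1(x_1)=(\partial_0h)^2-2h\,\partial_0^2h,$$
$$Z_i^2=\tfrac{\hbar^2}{4}\left(r_i\partial_i^2+\tfrac12r_i'\partial_i\right).$$

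**Theorem B.**

1. For every multi-affine equation $Q=0$, the series
$$\mathbf S_Q=\Big(\frac{Z_0}{\sinh Z_0}+2Z_1\sinh Z_1\Big)S_Q-\hbar\,(\cosh Z_1)\log h\tag{2}$$
is a formal star-triangle relation.
2. Every formal star-triangle relation whose equation is not Legendre is equivalent to $\mathbf S_{Q(\hbar)}$, for some multi-affine $Q(\hbar)$ with coefficients in $\mathbb C[[\hbar]]$.

**Theorem C.** For every equation of type H⁶ and every choice of the integrated vertex, there is an exact, absolutely convergent relation (1) with that saddle-point equation, up to a point transformation. This saddle point governs the integral on an open set of outer spins.

Together with [3–6], Theorem C realises every family of quad equations by a convergent integral. The integral evaluations it uses are known; its content is the identification with the whole H⁶ list. Two of its thirteen cases occur in [6, Appendix B], where they are listed as non-integrable.

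Section 7 deduces the converse of Kels's theorem for exact relations. Theorems A and B are local, and discrete spins are not treated.

The frame used in Sections 2 and 3 comes from Blaschke's theory of webs of surfaces [12]. In that language (c) says that the web $x_i=\mathrm{const}$ is hexagonal, and Lemma 2 is a form of Dubourdieu's theorem. The idea of reading classical equations off the elliptic beta integral is from [4].

## 2. Normalised conormals

A **conormal** of $\Sigma$ is a quadruple of nonvanishing functions $n_i$ on $\Sigma$ with $\sum n_i\,dx_i=0$. It is **normalised** if $n_in_j$ depends only on $(x_i,x_j)$ for all $i\neq j$. This condition is symmetric in the four variables.

**Lemma 1.** $\Sigma$ satisfies (b) if and only if it has a normalised conormal $n$. Such an $n$ is unique up to a constant factor. The correspondence is
$$\partial_0\partial_iS|_\Sigma=n_0n_i,\qquad \partial_j\partial_kF=-n_jn_k\quad(j\ne k),$$
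and $n$ determines $S$ up to functions of single outer spins.

*Proof.* Let $S$ be any star action. On $\Sigma$ put $n_0=(\partial_0^2S)^{1/2}$ and $n_j=\partial_0\partial_jS/n_0$. Differentiating $\partial_0S=0$ shows that $n$ is a conormal, and $n_0n_j$ depends only on $(x_0,x_j)$. Since $\partial_jF=\partial_jL_j$ and $\partial x_0/\partial x_k=-n_k/n_0$, we get $\partial_j\partial_kF=-n_jn_k$. So $n$ is normalised exactly when $\partial_1\partial_2\partial_3F=0$.

Conversely, let $n$ be normalised, and choose $\varphi_j(x_0,x_j)$ with $\partial_j\varphi_j=n_0n_j$. On each surface $x_0=\mathrm{const}$ in $\Sigma$, the differential of $\sum\varphi_j$ is $n_0\sum_{j\geq1} n_j\,dx_j=0$. After subtracting a function of $x_0$ from $\varphi_1$, the sum therefore vanishes on $\Sigma$. These conditions determine the sum. Take $\partial_0L_j=\varphi_j$. The gradient of $\partial_0S$ is proportional to $n$ on $\Sigma$, so $\partial_0^2S=n_0^2$ there, and the first paragraph applies.

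Finally, if $n$ and $fn$ are both normalised, then $f^2$ is a function of $(x_0,x_1)$, of $(x_0,x_2)$ and of $(x_1,x_2)$. Hence it is constant. ∎

**Proof of (d)⇒(b).** For $Q=0$, take $n_i=Q_i/(Q_0Q_1Q_2Q_3)^{1/2}$. On $\Sigma$ we have $n_in_j=1/(Q_kQ_l)=1/h_{ij}$, so $n$ is normalised. This defines $S_Q$, which can be chosen locally holomorphic in $Q$.

For a Legendre equation, take $n=(\Phi')^{-1/2}(1,1,-\Phi',-\Phi')$. ∎

**Lemma 2.** Conditions (b) and (c) are equivalent.

*Proof.* By Lemma 1 and symmetry, (b) gives three-leg forms at all four vertices.

For any conormal, put $\eta_i=n_i\,dx_i$ and $m_{ij}=d\eta_i\wedge\eta_j$. Since $d\eta_i=d\log n_i\wedge\eta_i$,
$$m_{ii}=0,\qquad m_{ij}-m_{ji}=d\log(n_in_j)\wedge\eta_i\wedge\eta_j.\tag{3}$$
The only relation among the $\eta_i$ is $\sum\eta_i=0$, and the row and column sums of $m$ vanish. So $m_{ij}-m_{ji}$ extends to an alternating map from pairs of 1-forms to 3-forms. As $\dim\Sigma=3$, it equals $2\kappa\wedge\eta_i\wedge\eta_j$ for a unique 1-form $\kappa$.

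By (3), $n$ is normalised exactly when $\kappa=0$, and replacing $n$ by $fn$ adds $d\log f$ to $\kappa$. It therefore suffices to prove $d\kappa=0$.

Given a three-leg form at $x_0$, take its gradient as $n$. Then $n_j=n_j(x_0,x_j)$ for $j=1,2,3$, so $(d\log n_0-2\kappa)\wedge\eta_0\wedge\eta_j=0$ for these $j$. Thus $d\log n_0-2\kappa$ is a multiple of $\eta_0$, and $d\kappa\wedge\eta_0=0$. The form $d\kappa$ does not depend on the conormal, so three such vertices give $d\kappa=0$. ∎

## 3. Rigidity: proof of (b)⇒(d)

Let $n$ be a normalised conormal.

### Step 1. A frame

Put $\theta_j=(\eta_0+\eta_j)/2$ for $j=1,2,3$. Then
$$\eta_0=\theta_1+\theta_2+\theta_3,\qquad \eta_1=\theta_1-\theta_2-\theta_3,$$
and cyclically for $\eta_2,\eta_3$.

By (3), $m$ is symmetric, with zero diagonal and zero row sums. Hence $m_{ij}=m_{kl}$ for complementary pairs, and
$$4\,d\theta_1\wedge\theta_2=m_{01}+m_{02}+m_{12}=m_{01}+m_{02}+m_{03}=0.$$
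Likewise $d\theta_j\wedge\theta_k=0$ whenever $j\ne k$. So there are functions $a,b,c$ with
$$d\theta_1=-a\,\theta_2\wedge\theta_3,\quad d\theta_2=-b\,\theta_3\wedge\theta_1,\quad d\theta_3=-c\,\theta_1\wedge\theta_2.$$
The dual frame $e_1,e_2,e_3$ satisfies
$$[e_2,e_3]=ae_1,\quad[e_3,e_1]=be_2,\quad[e_1,e_2]=ce_3.\tag{4}$$
The identity $d\eta_0\wedge\eta_0=0$ gives $a+b+c=0$. The Jacobi identity gives $e_1a=e_2b=e_3c=0$. We can therefore write
$$e_1(a,b,c)=(0,u,-u),\quad e_2(a,b,c)=(-v,0,v),\quad e_3(a,b,c)=(w,-w,0).\tag{5}$$
These formulas are invariant under simultaneous cyclic permutation of $(1,2,3)$, $(a,b,c)$ and $(u,v,w)$.

### Step 2. The case $abc\equiv0$

After renumbering, $a\equiv0$. Then $\theta_1=dt$ for some function $t$. By (5), $b=-c$ is a function of $t$, and
$$d(\theta_2\pm\theta_3)=\pm b\,dt\wedge(\theta_2\pm\theta_3).$$
Choose $E(t)\ne0$ with $E'=-bE$. The forms $E\eta_0$, $E\eta_1$, $\eta_2/E$, $\eta_3/E$ are closed, so they are the differentials of new coordinates $\xi_i(x_i)$. Moreover
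$$d(\xi_0+\xi_1)=2E\,dt,\qquad d(\xi_2+\xi_3)=-2\,dt/E.$$
Thus $\Sigma$ is Legendre. It is linear if also $b\equiv0$.

From now on assume $abc\not\equiv0$.

### Step 3. An auxiliary function

Applying (4) to $a,b,c$ gives
$$e_2u=-e_1v=cw,\qquad e_3v=-e_2w=au,\qquad e_1w=-e_3u=bv.\tag{6}$$
Put $u'=e_1u$, $v'=e_2v$, $w'=e_3w$. Computing $[e_2,e_3]u$, $[e_3,e_1]u$ and $[e_2,e_3]v$ from (4)–(6) gives, respectively,
$$au'+bv'+cw'=0,\qquad e_3u'=2bcw-uv,\qquad e_3v'=2acw-uv.$$
By the first identity and $a+b+c=0$, we can define a meromorphic function
$$\lambda=\frac{u'-v'}{2c}=\frac{v'-w'}{2a}=\frac{w'-u'}{2b}.$$
The other two identities, with $e_3c=0$ and cyclic symmetry, give
$$e_1\lambda=u(c-b),\qquad e_2\lambda=v(a-c),\qquad e_3\lambda=w(b-a).\tag{7}$$

### Step 4. Projective coordinates

Put
$$X_1=e_2+e_3,\quad X_2=e_3+e_1,\quad X_3=e_1+e_2,\quad Y=X_1-X_2=e_2-e_1.$$
Along $X_j$ only $x_0$ and $x_j$ vary, and $X_jx_0=2/n_0$. From (4),
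$$[X_1,X_2]=aX_2+bX_1,\qquad[Y,X_1]=-cX_1-aY.\tag{8}$$
Write $\mathfrak s_X(f)=X^2\log Xf-\frac12(X\log Xf)^2$ for the Schwarzian derivative of $f$ along $X$. Put
$$g=-\log n_0,\qquad\gamma_j=X_jg,\qquad s_j=\mathfrak s_{X_j}(x_0)=X_j\gamma_j-\tfrac12\gamma_j^2.$$

Applying the second bracket in (8) to $x_0$ gives $Yg=\gamma_1-\gamma_2=-c$. Since $X_1c=v$ and $X_2c=-u$, the first bracket gives
$$X_1\gamma_1-X_2\gamma_2=a\gamma_2+b\gamma_1+u-v.$$
Hence $s_1-s_2=u-v+\frac12(b^2-a^2)$. By cyclic symmetry,
$$T:=s_1-u+\tfrac12a^2=s_2-v+\tfrac12b^2=s_3-w+\tfrac12c^2.\tag{9}$$

We now differentiate $T$ along $Y$. Put $k=ac-v$. Two uses of (8) give
$$Y\gamma_1=-c\gamma_1+k,\qquad YX_1\gamma_1=-2cX_1\gamma_1+k\gamma_1+X_1k-ak.$$
Therefore, by (5) and (6),
$$(Y+2c)s_1=X_1k-ak=cw-cv+2av-au-v'-a^2c,$$
$$(Y+2c)(u-\tfrac12a^2)=cw-u'+av+2cu-a^2c.$$
Subtracting, and using $a+2c=c-b$ and (7), we obtain
$$(Y+2c)T=u'-v'+v(a-c)-u(c-b)=(Y+2c)\lambda.$$

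Since $Yn_0^2=2cn_0^2$, the function $n_0^2(T-\lambda)$ is killed by $X_1-X_2$. By cyclic symmetry it is also killed by $X_2-X_3$. These two fields span the tangent planes of the surfaces $x_0=\mathrm{const}$. Hence, for some meromorphic function $\chi$ of one variable,
$$n_0^2(T-\lambda)=\chi(x_0).\tag{10}$$

The relabelling $(01)(23)$ replaces $(e_1,e_2,e_3)$ by $(e_1,-e_2,-e_3)$. It fixes $a,b,c,u,u',v',w'$, and hence $\lambda$. It sends $X_1$ to $-X_1$, which does not change $\mathfrak s_{X_1}$. The other two double transpositions act analogously.

By (10), the poles of $\lambda$ lie in $\{x_0=x_0(P)\}$. By relabelling, they also lie in $\{x_1=x_1(P)\}$. A nonempty polar set has codimension one, so $\lambda$ and $\chi$ are holomorphic.

Choose a coordinate $\xi_0(x_0)$ with Schwarzian $\{\xi_0,x_0\}=-\chi/4$. The chain rule reads $\mathfrak s_X(\xi_0)=\mathfrak s_X(x_0)+\{\xi_0,x_0\}(Xx_0)^2$. With (9) and (10), it gives
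$$\mathfrak s_{X_1}(\xi_0)=\lambda+u-\tfrac12a^2,$$
together with the two cyclic analogues.

Define $\xi_1,\xi_2,\xi_3$ by the same construction after each double transposition. The right side above is invariant under $(01)(23)$, so $\mathfrak s_{X_1}(\xi_0)=\mathfrak s_{X_1}(\xi_1)$. The same argument applies to every pair. We conclude that
$$\{\xi_i,\xi_j\}=0\quad\text{on each curve in $\Sigma$ where the other two spins are fixed.}\tag{11}$$

### Step 5. The polynomial

By (11), $\xi_0=f(\xi_1,\xi_2,\xi_3)$ is a Möbius function of each variable separately. Fix three distinct values $t_1,t_2,t_3$ of $\xi_1$. Invariance of the cross-ratio expresses $f$ rationally through $\xi_1$ and the functions $f(t_k,\xi_2,\xi_3)$. Repeating this in $\xi_2$ shows that $f$ is rational.

Write $f=N/D$ in lowest terms. For generic values of two variables, $N$ and $D$ stay coprime in the third. So they have degree at most one in each variable. Since $f$ is holomorphic at $P$, we have $D(P)\ne0$. Thus $Q=D\xi_0-N$ is multi-affine, with all $Q_i(P)\neq0$. This proves (b)⇒(d). ∎

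**Uniqueness of coordinates.** Suppose $x_i$ and $\xi_i(x_i)$ are both multi-affine coordinates. Both satisfy (11), so by the chain rule $\{\xi_i,x_i\}/n_i^2$ is independent of $i$.

Suppose this function is not identically zero. Then on an open set there is a conormal with components $\pm\{\xi_i,x_i\}^{1/2}$. It is normalised, so it is a constant multiple of $n$. Hence all $d\eta_i$ vanish, $a=b=c=0$, and $\Sigma$ is linear. In every other case the $\xi_i$ are Möbius functions of the $x_i$.

## 4. Quantisation: proof of Theorem B(1)

We use three standard properties of the saddle-point expansion.

- It is invariant under formal changes of the integration variable.
- Adding $\hbar^k\delta$ to $\mathbf S$, with $k\geq1$, adds $\hbar^k\delta|_\Sigma+O(\hbar^{k+1})$ to $\mathbf F$.
- On a compact interval where a real $S$ has a unique maximum, interior and non-degenerate, it is the true asymptotic expansion.

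Let $\mathcal V$ be the set of pairs $(Q,P)$ with $Q$ multi-affine, $Q(P)=0$ and all $Q_i(P)\ne0$. It is Zariski open in a vector bundle over $\mathbb C^4$, and hence connected. For the series (2), each coefficient of $\partial_1\partial_2\partial_3\mathbf F(P)$ is a well-defined holomorphic function on $\mathcal V$. So it suffices to prove that these functions vanish on an open subset. Scaling $Q$ by $C$ amounts to replacing $\hbar$ by $C^2\hbar$, so the scale of $Q$ is irrelevant.

**The elliptic beta integral.** Put
$$\theta(z;p)=\prod_{j\ge0}(1-p^jz)(1-p^{j+1}/z),\qquad \Gamma_e(z)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/z}{1-p^jq^kz},$$
and write $\theta(z)=\theta(z;p)$. A sign $\pm$ in an argument denotes the product over both signs. Spiridonov's theorem [13] states that if $|p|,|q|,|c_r|<1$ and $c_1\cdots c_6=pq$, then
$$\oint_{|z|=1}\theta(z^2;p)\,\theta(z^{-2};q)\prod_{r=1}^6\Gamma_e(c_rz^{\pm1})\frac{dz}z=C(p,q)\prod_{r<s}\Gamma_e(c_rc_s).$$
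Take $q=e^{-\hbar}$, $z_i=e^{t_i}$, $z=z_0$ and $p=(\alpha_1\alpha_2\alpha_3)^2$. As the six $c_r$, take
$$q^{-1/2}\alpha_1z_1^{\pm1},\qquad q^{1/2}\alpha_2z_2^{\pm1},\qquad q^{1/2}\alpha_3z_3^{\pm1}.$$
This is a relation of the form (1).

**Its expansion.** Put
$$E(t)=\sum_{m\ge1}\frac{e^{mt}-p^me^{-mt}}{m^2(1-p^m)}.$$
Expanding the logarithms of the products gives
$$E'(t)=-\log\theta(e^t),\qquad \hbar\log\Gamma_e(q^{1/2}e^t)=\frac{\hbar\partial_t/2}{\sinh(\hbar\partial_t/2)}E(t).\tag{12}$$

Let $t_i=\mathrm i\sigma_i$. By symmetry we may integrate over $0\le\sigma_0\le\pi$. The triple product and Poisson summation give
$$\theta(z_0^{-2};q)=C(\hbar)\,z_0^{-1}\sum_{k\in\mathbb Z}(-1)^ke^{-2(\sigma_0-\pi/2-\pi k)^2/\hbar}.$$
On this interval the sum is bounded by a constant times its $k=0$ term. The other terms are exponentially smaller in the interior. So the star action is
$$S=2(t_0-\mathrm i\pi/2)^2+\sum_{j=1}^3\sum_{\pm,\pm}E(\log\alpha_j\pm t_0\pm t_j).$$

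Take the $\alpha_j$ small, positive and comparable, and take $\sigma_1,\sigma_2,\sigma_3$ near $\pi/2$. The $j$-th term is $4\alpha_j\cos\sigma_0\cos\sigma_j+O(\alpha_j^2)$, and this estimate can be differentiated. Hence $S$ is strictly concave in $\sigma_0$, its maximum is near $\pi/2$, and its mixed derivatives there are nonzero.

Laplace's method therefore applies. The logarithm of the integral has vanishing triple difference in $\sigma_1,\sigma_2,\sigma_3$, and hence so does every coefficient of its expansion. The expanded integrand is thus a formal star-triangle relation. By analyticity this remains true for nearby complex $\alpha_j$ and $t_j$.

**Its saddle-point equation.** The holomorphic functions on $\mathbb C^*$ with
$$f(1/z)=f(z),\qquad f(pz)=f(z)/(pz^2)$$
form a two-dimensional space $\mathcal T$, which contains every $\theta(Cz^{\pm1})$. For each $i$ choose a generic basis $\phi_i,\psi_i$ of $\mathcal T$, and put $x_i=\psi_i(z_i)/\phi_i(z_i)$. Then
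$$dx_0/dt_0=\mathrm{const}\cdot z_0^{-1}\theta(z_0^2)/\phi_0^2.\tag{13}$$

Exponentiating $\partial S/\partial t_0=0$ gives
$$G(z_0)=G(1/z_0),\qquad G(z)=z^{-2}\prod_j\theta(\alpha_jzz_j^{\pm1}).$$
The difference $G(z)-G(1/z)$ is odd under $z\mapsto1/z$, and is multiplied by $p^{-3}z^{-6}$ under $z\mapsto pz$. It therefore vanishes at the zeros of $z^{-1}\theta(z^2)$, and the quotient lies in $\mathcal T$. The quotient also lies in $\mathcal T$ as a function of each $z_j$. Dividing it by $\phi_0\phi_1\phi_2\phi_3$ gives a multi-affine polynomial $Q(x)$. By Lemma 1, $S=S_Q$ after scaling $Q$.

**Comparison with (2).** We have $\exp(\partial S/\partial t_1)=A/B$, where
$$A=\theta(\alpha_1z_1^{-1}z_0^{\pm1})/\phi_0,\qquad B=\theta(\alpha_1z_1z_0^{\pm1})/\phi_0$$
are affine in $x_0$. Hence
$$h=\frac1{\partial_0\partial_1S}=\frac{dx_1}{dt_1}\cdot\frac{AB}{B\,\partial_0A-A\,\partial_0B}.$$
The denominator does not depend on $x_0$, and the last fraction has discriminant $1$ in $x_0$. So $r_1=(dx_1/dt_1)^2$. Symmetrically $r_0=(dx_0/dt_0)^2$. We may therefore take $Z_i=\frac\hbar2\,\partial/\partial t_i$.

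Since $\Gamma_e(qz)=\theta(z)\Gamma_e(z)$, formulas (12) and (13) show that the expanded integrand is a constant times
$$\exp\Big(\frac1\hbar\frac{Z_0}{\sinh Z_0}S\Big)\,\frac{\phi_0^2\,dx_0}{\theta(q^{-1/2}\alpha_1z_0^{\pm1}z_1^{\pm1})}.$$
The logarithm of the coefficient of $dx_0$ in the last factor is
$$-e^{-Z_1}\log A-e^{Z_1}\log B=-(\cosh Z_1)\log(AB)+(\sinh Z_1)\log(A/B).$$
Up to a function of $x_1$ and $\hbar$, this equals $-(\cosh Z_1)\log h+\frac2\hbar Z_1(\sinh Z_1)S$. So the integrand is equivalent to (2).

**Openness.** The class $[Q]\in\mathbb P^{15}$ depends holomorphically on $15$ parameters: the three $\alpha_j$, and a Möbius choice of each $x_i$.

Conversely, $[Q]$ determines the discriminants of the $h_{0j}$. By the computation above, applied to each $j$, their zeros are the four branch values of each $x_i$ on $\mathbb C^*/p^{\mathbb Z}$. These determine $p$ and the functions $x_i(z_i)$ up to countably many choices. The zero curves $z_0=\alpha_j^{\pm1}z_j^{\pm1}$ of $h_{0j}$ then do the same for $\alpha_j$.

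So the parametrisation has countable fibres, and its image contains an open set. Varying the $t_j$ as well gives an open subset of $\mathcal V$. This proves Theorem B(1). ∎

**End of the proof of Theorem A.** The implication (a)⇒(b) is the leading order in $\hbar$. Theorem B(1) gives (d)⇒(a) for multi-affine equations.

For a Legendre equation, take $\mathbf S=x_0(x_2+x_3)-U(x_0+x_1)$ with $U'=\Phi^{-1}$. Shifting $x_0$ shows that $\mathbf F+x_1(x_2+x_3)$ depends only on $x_2+x_3$ and $\hbar$. ∎

## 5. Uniqueness: proof of Theorem B(2)

**Lemma 3.** Let $\Sigma=\{Q=0\}$ be multi-affine and not Legendre. Let $\delta=\sum_j\delta_j(x_0,x_j)$ satisfy $\partial_1\partial_2\partial_3(\delta|_\Sigma)=0$. Then there are a polynomial $Q'$ of degree at most one in each variable, and germs $f_i,g_j$, such that modulo $\varepsilon^2$,
$$S_Q+\varepsilon\delta=S_{Q+\varepsilon Q'}\big((x_i+\varepsilon f_i(x_i))_i\big)+\varepsilon\sum_{j=1}^3g_j(x_j).$$

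*Proof.* Work over $R=\mathbb C[\varepsilon]/(\varepsilon^2)$. The critical value of $S_Q+\varepsilon\delta$ is $F+\varepsilon\delta|_\Sigma$, so this action is an $R$-valued classical star-triangle relation.

Lemma 1 and Steps 1, 3 and 4 of Section 3 hold for $R$-valued germs with the same proofs. The only divisions there by possible non-units are by $a,b,c$. By Step 2 these are nonzero modulo $\varepsilon$, so they are invertible as $R$-valued meromorphic germs.

We obtain coordinates $\xi_i$ satisfying (11). Modulo $\varepsilon$ they are Möbius functions of the $x_i$, by uniqueness of coordinates. So we may take $\xi_i=x_i+\varepsilon f_i(x_i)$.

In these coordinates the equation is $Q+\varepsilon\psi=0$, for a germ $\psi$ on $\Sigma$. Fix two spins, and let $\xi_i=M(\xi_j)$ be the Möbius map defined by $Q=0$. The perturbed map is $\xi_i=M(\xi_j+\varepsilon\psi/Q_j)$. Thus (11) says that
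$$\frac{d^3}{d\xi_j^3}\Big(\frac\psi{Q_j}\Big)=0$$
along each of the six families of curves.

These curves have directions $X_j$ and $X_j-X_k$. The lowest homogeneous part at $P$ of any solution $\psi$ is killed by the cubes of the corresponding six constant vector fields. So the dimension of the solution space is at most that of
$$\mathbb C[x,y,z]\big/\big(x^3,y^3,z^3,(x-y)^3,(y-z)^3,(z-x)^3\big).$$
In this algebra $x^2y=xy^2$ and $x^2y^2=0$, and similarly for the other pairs. Degree three is spanned by $xyz,x^2y,y^2z,z^2x$. Degree four is spanned by $x^2yz$, and degree five is zero. The dimension is therefore at most $1+3+6+4+1=15$.

Polynomials of degree at most one in each variable restrict to solutions, and only multiples of $Q$ restrict to zero. They already give $16-1=15$ dimensions. Hence $\psi=Q'|_\Sigma$ for such a polynomial $Q'$.

The two actions now have the same saddle-point equation, and Lemma 1 gives the claim. The constant factor in that lemma is absorbed by adding a multiple of $Q$ to $Q'$. ∎

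Let $\mathbf S$ be a formal star-triangle relation whose equation is not Legendre. By Theorem A and Lemma 1, we may assume $\mathbf S\equiv\mathbf S_Q\pmod\hbar$.

Suppose that $\mathbf S=\mathbf S_{Q(\hbar)}+\hbar^k\delta+O(\hbar^{k+1})$ with $k\geq 1$. Here $\mathbf S_{Q(\hbar)}$ is defined by Taylor expansion in the coefficients of $Q$, and is a formal star-triangle relation by Theorem B(1). Comparing the two series $\mathbf F$ at order $\hbar^k$ shows that Lemma 3 applies to $\delta$.

Add $\hbar^kQ'$ to $Q(\hbar)$, take $x_i+\hbar^kf_i$ as new spins, and subtract $\hbar^k\sum g_j$ from $\mathbf S$. The Jacobian contributes only $O(\hbar^{k+1})$, so the two series now agree modulo $\hbar^{k+1}$. These corrections converge $\hbar$-adically. ∎

## 6. Exact integrals: proof of Theorem C

### 6.1 The cases

By Boll's classification in its corrected form ([2]; see also [14]), every H⁶ equation is equivalent, under Möbius maps and permutations, to one of the following, with all $\delta$'s in $\{0,1\}$:
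$$\begin{aligned}
D_1&:\ \xi_1+\xi_2+\xi_3+\xi_4=0,\\
D_2(\delta)&:\ \xi_1+\xi_3+\xi_2(\xi_4+\delta\xi_1)=0,\\
D_3&:\ \xi_4+\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3=0,\\
D_4&:\ \xi_1\xi_3+\xi_2\xi_4+\delta_1\xi_2\xi_3+\delta_2\xi_3\xi_4+\delta_3=0.
\end{aligned}$$
Divide $D_4$ by $\xi_3$, invert $\xi_3$, rescale and renumber. It becomes
$$D_4(k):\ \xi_4=\xi_1+\dots+\xi_k-\xi_1\xi_2\xi_3,\qquad 0\le k\le3.$$

Besides the evident permutations, there are the following symmetries.

- In $D_2(1)$, Möbius maps of $\xi_2$ permute the roles of $\xi_1,\xi_3,\xi_4$.
- In $D_4(0)$ all vertices are equivalent. The same holds in $D_4(1)$, which reads $\xi_4/\xi_1+\xi_2\xi_3=1$.
- In $D_4(2)$, division by $\xi_1\xi_2$ exchanges the roles of $\xi_3$ and $\xi_4$.

This leaves thirteen choices of an equation and a vertex.

### 6.2 The identities

Write $x,y,z,w$ for $x_0,x_1,x_2,x_3$. The sign $\doteq$ means equality up to a nonzero factor depending only on $\hbar$. An unmarked integral runs along a vertical line on which the arguments of the gamma functions in the numerator have positive real parts.

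Put $\gamma(x)=\hbar^{x/\hbar}\Gamma(x/\hbar)$. The following evaluations are classical [15]. In particular, I6 is Barnes's first lemma and I7 is the continuous dual Hahn integral.

$$\begin{aligned}
&\text{I1.}&&\int_{\mathbb R}e^{(x(y+z+w)-x^2/2)/\hbar}dx\doteq e^{(y+z+w)^2/2\hbar}\\
&\text{I2.}&&\int_0^\infty x^{(z+w)/\hbar-1}e^{-xy/\hbar}dx=\gamma(z+w)\,y^{-(z+w)/\hbar}\\
&\text{I3.}&&\int_0^1x^{(y+z)/\hbar-1}(1-x)^{(w-z)/\hbar-1}dx=\frac{\gamma(y+z)\gamma(w-z)}{\gamma(y+w)}\\
&\text{I4.}&&\int\gamma(y+x)(zw)^{-x/\hbar}dx\doteq(zw)^{y/\hbar}e^{-zw/\hbar}\\
&\text{I5.}&&\int\gamma(y+x)\gamma(z-x)w^{-x/\hbar}dx\doteq\gamma(y+z)\,w^{y/\hbar}(1+w)^{-(y+z)/\hbar}\\
&\text{I6.}&&\int\gamma(y+x)\gamma(z+x)\gamma(\pm w-x)\,dx\doteq\frac{\gamma(y\pm w)\gamma(z\pm w)}{\gamma(y+z)}\\
&\text{I7.}&&\int\frac{\gamma(y\pm x)\gamma(z\pm x)\gamma(w\pm x)}{\gamma(\pm2x)}dx\doteq\gamma(y+z)\gamma(y+w)\gamma(z+w)
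\end{aligned}$$

Next put $\omega=\pi+\hbar$, $\mathsf e(x)=e^{\mathrm ix/\hbar}$ and $\beta(x)=x(x-\omega)/2$. Define the rescaled hyperbolic gamma function [16] by
$$\log s(x)=\int_0^\infty\Big(\frac{\sinh((\omega-2x)t)}{2\sinh(\hbar t)\sinh(\pi t)}-\frac{\omega-2x}{2\pi\hbar t}\Big)\frac{dt}t,\qquad0<\operatorname{Re}x<\omega,$$
continued meromorphically. It satisfies $s(x)s(\omega-x)=1$, and $|s|=1$ on $\operatorname{Re}x=\omega/2$. The product $s(x)\mathsf e(\beta(x))$ tends to a nonzero constant as $\operatorname{Im}x\to+\infty$. So does $s(x)\mathsf e(-\beta(x))$ as $\operatorname{Im}x\to-\infty$.

We use the hyperbolic Ramanujan, Barnes and Askey–Wilson integrals ([17]; see also [6, §3]):
$$\int s(y+x)s(z-x)\,\mathsf e(x(y-z+2w))\,dx\doteq\mathsf e\big(\tfrac{(z-y)(y-z+2w)}2\big)\,s(y+z)\,s(\tfrac\omega2-y-w)\,s(\tfrac\omega2-z+w),\tag{14}$$
$$\int s(y+x)s(z+x)s(w-x)s(w'-x)\,\mathsf e(x\tau)\,dx\doteq\mathsf e(ww'-yz)\frac{s(y+w)s(y+w')s(z+w)s(z+w')}{s(\tau)},\tag{15}$$
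$$\int\frac{\prod_{k=1}^4s(y_k\pm x)}{s(\pm2x)}dx\doteq\frac{\prod_{k<l}s(y_k+y_l)}{s(y_1+y_2+y_3+y_4)}.\tag{16}$$
Here $\tau=y+z+w+w'$. They hold, with absolute convergence, when $|\operatorname{Re}(y-z+2w)|<\omega-\operatorname{Re}(y+z)$, when $\operatorname{Re}\tau<\omega$, and when $\operatorname{Re}\sum y_k<\omega$, respectively.

Let I9 be (14), and let I11 be (15) with $w'=-w$. The remaining three identities are
$$\begin{aligned}
&\text{I8.}&&\int s(y+x)\,\mathsf e\big({-\beta(y+x)}-2x(z+w)\big)dx\doteq s(z+w)\,\mathsf e\big(\beta(z+w)+2y(z+w)\big)\\
&\text{I10.}&&\int s(y+x)s(z+x)s(w-x)\,\mathsf e\big(x(y+z+w)+\beta(-x)\big)dx\\
&&&\qquad\doteq s(y+w)s(z+w)\,\mathsf e\big({-2yz}-yw-zw-\beta(w)\big)\\
&\text{I12.}&&\int\frac{s(y\pm x)s(z\pm x)s(w\pm x)}{s(\pm2x)}\,\mathsf e(-x^2)\,dx\doteq s(y+z)s(y+w)s(z+w)\,\mathsf e(yz+yw+zw).
\end{aligned}$$
They follow by taking limits, using $\beta(x+y)=\beta(x)+\beta(y)+xy$.

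- **I8.** In (14) put $z=0$, $w=v-\omega/2$ and $x=-t$. Multiply by $\mathsf e(\beta(y))$ and let $\operatorname{Im}y\to+\infty$. This gives $\int s(t)\mathsf e(-\beta(t)-2tv)dt\doteq s(v)\mathsf e(\beta(v))$, for $\operatorname{Re}v>0$ and $\operatorname{Re}(t+v)<\omega/2$. Now set $t=x+y$ and $v=z+w$.
- **I10.** Multiply (15) by $\mathsf e(-\beta(w'))$ and let $\operatorname{Im}w'\to-\infty$. The condition is $\operatorname{Re}(x+y+z+w)<\omega/2$.
- **I12.** Multiply (16) by $\mathsf e(2\beta(y_4))$ and let $\operatorname{Im}y_4\to+\infty$, on the contour $\operatorname{Re}x=0$. The condition is $\operatorname{Re}(y+z+w)<\omega/2$.

In each limit, give the moving arguments of $s$ in the integrand real part $\omega/2$. The modulus of the integrand is then independent of the parameter tending to infinity, so dominated convergence applies.

Each of I1–I12 has the form (1), since the exponential of a quadratic polynomial is a product of two-spin factors.

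### 6.3 The saddle points

We have $\hbar\log\gamma(x)\to\ell(x)$ with $\ell'=\log x$. Likewise $\hbar\log s(x)\to\ell(x)$ with $\ell'=\log(2\sin x)$. Differentiating the integrands gives the table below, in which $X=e^{2\mathrm ix}$, $Y=e^{2\mathrm iy}$, $Z=e^{2\mathrm iz}$, $W=e^{2\mathrm iw}$. The last column solves $\partial_xS=0$ with principal logarithms.

| | Saddle-point equation | Case, vertex | A saddle $(x;y,z,w)$ |
|---|---|---|---|
| I1 | $x=y+z+w$ | $D_1$ and $D_4(0)$ | $(0;0,0,0)$ |
| I2 | $xy=z+w$ | $D_2(0),\ \xi_2$ | $(2;1,1,1)$ |
| I3 | $x(y+w)=y+z$ | $D_2(1),\ \xi_2$ | $(\frac12;1,0,1)$ |
| I4 | $x+y=zw$ | $D_2(0),\ \xi_1$ | $(1;0,1,1)$ |
| I5 | $x+y=w(z-x)$ | $D_2(1),\ \xi_1$ | $(0;1,1,1)$ |
| I6 | $xy+xz+yz+w^2=0$ | $D_3,\ \xi_1$ | $(-\frac53;3,3,1)$ |
| I7 | $x^2+yz+yw+zw=0$ | $D_3,\ \xi_4$ | $(\mathrm i\sqrt3;1,1,1)$ |
| I8 | $Y^{-1}=X-XZW$ | $D_4(1)$ | $(\frac\pi6;0,\frac\pi6,0)$ |
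| I9 | $Z=X-W+XYW$ | $D_4(2),\ \xi_1$ | $(0;\frac\pi8,\frac\pi8,0)$ |
| I10 | $W^{-1}=Y+Z-XYZ$ | $D_4(2),\ \xi_3$ | $(0;\mu,\mu,\bar\mu)$ |
| I11 | $W+W^{-1}=X+Y+Z-XYZ$ | $D_4(3),\ \xi_1$ | $(-\bar\nu;\frac\pi4,\frac\pi4,0)$ |
| I12 | $X+X^{-1}=Y+Z+W-YZW$ | $D_4(3),\ \xi_4$ | $(\frac{3\mathrm i}2;\rho,\rho,\rho)$ |

Here $\mu=\frac\pi{12}-\frac{\mathrm i}4\log3$ and $\nu=\frac\pi8-\frac{\mathrm i}4\log2$. To check rows I10 and I11, note that $\log(2\sin t)+\mathrm it$ equals $-\mathrm i\pi/6$ at $t=\mu$ and $0$ at $t=\nu$.

In row I12, $\rho$ is defined by $e^{2\mathrm i\rho}=-(\zeta+\zeta^{-1})$ and $0<\operatorname{Re}\rho<\pi/6$, where $\zeta=e^{2\pi\mathrm i/3-1}$. There $X=\zeta^3$, and $\sin(\rho+x)/\sin(\rho-x)=(XY-1)/(Y-X)=\zeta$.

All the convergence conditions hold at the listed points. It remains to show that these saddles govern the integrals. In I1–I3 the action is real and strictly concave, and this is the usual Laplace method.

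In I7 and I12 we use
$$1/\gamma(\pm2x)\doteq x\sin(2\pi x/\hbar),\qquad1/s(\pm2x)\doteq\sin(2x)\sin(2\pi x/\hbar).$$
The factor multiplying $\sin(2\pi x/\hbar)$ in the integrand is odd. So we may replace this sine by $\mathrm ie^{-2\pi\mathrm ix/\hbar}$, which does not change $S$ in the upper half-plane.

After this replacement, in each of I4–I12 the action is a sum of terms $\ell(\mathrm{const}+x)$ and $\ell(\mathrm{const}-x)$, plus a polynomial whose second $x$-derivative is purely imaginary. Up to a power of $\hbar$, the integrand is $A_\hbar e^{S/\hbar}$. The amplitude $A_\hbar$ converges locally uniformly to a function that is nonzero at the saddle, and $|A_\hbar|\le e^{C(1+|x|)}$. For $\gamma$ this follows from Stirling's formula. For $s$, inserting $|1/\sinh t-1/t|\le t/6$ into the defining integral gives
$$\hbar\log s(x+\hbar/2)=\ell(x)+O(\hbar^2(1+|x|))$$
on closed substrips of $0<\operatorname{Re}x<\pi$, which suffices.

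On the vertical line through the listed saddle, the arguments of $\gamma$ have positive real part, and the arguments of $s$ have real part in $(0,\pi/2)$. There $\ell''=1/x$ and $\ell''=\cot x$ have positive real part. Hence $\operatorname{Re}S$ is strictly concave on the line. It has a non-degenerate maximum at the saddle and decreases at least linearly at infinity. The saddle-point method therefore applies.

A small change of $y,z,w$ changes $S$ by at most a small multiple of $1+|x|$. So the conclusion persists on a neighbourhood, after a small deformation of the contour near the saddle. At generic points of this neighbourhood, all $\partial_0\partial_jS$ are nonzero and the substitutions in the table are point transformations. ∎

## 7. The converse for exact relations

**Corollary 4.** Let (1) hold exactly, with continuous nonvanishing weights on the right, for outer spins in a real box around the base point. Suppose the integral $I_\hbar$ is governed by the saddle point of a star action, in the sense that $\hbar\log I_\hbar\to F$ for branches of the logarithm continuous in the spins. Then the saddle-point equation is Legendre, or is equivalent under a point transformation to a quad equation of type Q, H⁴ or H⁶.

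*Proof.* The triple difference of $\log I_\hbar$ in $x_1,x_2,x_3$ vanishes, and hence so does that of $F$. By analyticity, $\partial_1\partial_2\partial_3F=0$. Apply Theorem A and the classification [1, 2]. ∎

**The Legendre family cannot be omitted.** Let $U(t)=t^2/2+t^4/4$ and $W(k)=\int_{\mathbb R} e^{(kt-U(t))/\hbar}dt$. Then
$$\int_{\mathbb R} e^{-x_1x_0/\hbar}\,e^{x_2x_0/\hbar}\,e^{-U(x_0-x_3)/\hbar}\,dx_0=e^{x_2x_3/\hbar}\,e^{-x_1x_3/\hbar}\,W(x_2-x_1).$$
This has the asymmetric form used in [6], with positive weights.

For a multi-affine equation, Lemma 1 shows that $1/\partial_0\partial_3S$ is a sum of at most three products $f(x_0)g(x_3)$, in any coordinates. Here it equals $1/(1+3(x_0-x_3)^2)$, whose translates are linearly independent. So this equation is not multi-affine.

For the symmetric form of the relation used in [5, 6], the exception disappears.

**Corollary 5.** Let $L(\alpha|x,y)$ and $\bar L(\alpha|x,y)$ be holomorphic on connected domains. Suppose that, for $(\alpha,\beta)$ in a small ball, the star action
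$$C(x_0)+\bar L(\alpha|x_1,x_0)+L(\alpha+\beta|x_2,x_0)+\bar L(\beta|x_3,x_0)$$
has critical value $L(\alpha|x_3,x_2)+\bar L(\alpha+\beta|x_1,x_3)+L(\beta|x_1,x_2)$, up to a term independent of the spins. Then its saddle-point equation is multi-affine for all $(\alpha,\beta)$ outside a proper analytic subset.

*Proof.* The functions $a,b,c$ of Section 3 are holomorphic in the spins and the parameters. If $abc\not\equiv0$, Steps 3–5 give the claim.

Otherwise, by Step 2, the equation is Legendre for all parameters, with a fixed splitting of the spins into two pairs. By Lemma 1, the four Lagrangians joining the two pairs have mixed derivatives of the form $f(x_i)g(x_j)$. These four include both $L$ and $\bar L$, with the parameter ranging over an open set. By analytic continuation, all six Lagrangians have this property.

For the remaining two, it says that both $\Phi'$ and $(\Phi^{-1})'$ have the form $Ke^{kt}$. This forces $\Phi$ to be affine. So the equation is linear, and in particular multi-affine. ∎
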